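\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the asymptotic formulas for small changes in the type of boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonnetier, Dapogny and Vogelius found the leading change in a voltage potential when a Neumann condition is switched to a Dirichlet condition, or conversely, on a small boundary set of arbitrary shape.
We prove both of their representation formulas by one short variational argument, valid in every dimension.
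The perturbation is exactly the energy product of two auxiliary fields, and to leading order each field is a smooth multiple of the same harmonic potential.
The limiting measure is the limit of the normalized energy density of that potential.
The four explicit formulas for a surfacic ball then follow from an energy comparison, without integral equations. One of their constants is corrected.
\end{abstract}

\maketitle
\hrule
\tableofcontents
\hrule
\bigskip

\section{General setting of the problem}

\noindent Grounding a small part of the insulated surface of a conductor changes the voltage only slightly, and so does insulating a small part of its grounded surface. Seen from a distance, the first operation acts like a distribution of monopoles and the second like a distribution of dipoles. Bonnetier, Dapogny and Vogelius \cite{BDV} proved this for patches of arbitrary shape. The purpose of this article is to give a simpler proof.

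Let $\Omega\subset\R^d$, $d\ge2$, be a smooth bounded domain with outer normal $n$. Write $\partial\Omega=\overline{\Gamma_D}\cup\overline{\Gamma_N}$, with $\Gamma_D,\Gamma_N$ disjoint, non-empty, open and Lipschitz, and set $\Sigma=\overline{\Gamma_D}\cap\overline{\Gamma_N}$. Given $\gamma,f\in C^\infty(\overline\Omega)$ with $\min\gamma>0$, the background potential $u_0\in H^1(\Omega)$ solves
\begin{equation}\label{eq.bg}
-\dv(\gamma\nabla u_0)=f\ \text{ in }\Omega,\qquad u_0=0\ \text{ on }\Gamma_D,\qquad \gamma\frac{\partial u_0}{\partial n}=0\ \text{ on }\Gamma_N.
\end{equation}
The perturbed potential $u_\e$ solves the same problem, with the boundary condition changed on a non-empty open Lipschitz set $\omega_\e\subset\partial\Omega$. There are two cases, named after the new condition.
\begin{itemize}
\item[(D)] The set $\omega_\e$ lies in $\Gamma:=\Gamma_N$, and $u_\e=0$ on $\omega_\e$.
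\item[(N)] The set $\omega_\e$ lies in $\Gamma:=\Gamma_D$, and $\gamma\,\partial u_\e/\partial n=0$ on $\omega_\e$.
\end{itemize}
As in \cite{BDV}, the patches stay uniformly away from $\Sigma$. Equivalently,
\begin{equation}\label{eq.far}
\text{all the sets $\omega_\e$ lie in a fixed compact set $K_0\subset\Gamma$.}
\end{equation}

Case (D) is related to the narrow escape problem; see \cite{CF,AKKL,CLNSV}. For eigenvalues, the leading correction has been expressed through a capacity depending on the eigenfunction in \cite{Co,AFHL,FNO}, and through a boundary torsional rigidity in \cite{AO}. The formulas of \cite{BDV} have since been applied to shape optimization \cite{BBDE} and extended to Robin patches \cite{BDM}.

The proof in \cite{BDV} follows the compensated compactness method of Capdeboscq and Vogelius \cite{CV}, separately in each case. Improved $L^2$ bounds are derived from an adjoint problem, $H^3$ regularity and the embedding $H^3\subset C^1$, which requires $d\le3$. Successive integrations by parts produce a distribution of order one, and a further argument shows that it is a non-negative measure. The explicit formulas for a surfacic ball are proved independently, by a long analysis of weakly singular and hypersingular integral equations.

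Our proof rests on a single energy identity, \eqref{eq.key} below, which is the same in both cases. Combined with Rellich's theorem, it shows that the field generated by data $g$ on $\omega_\e$ is close in energy to $gz_\e$, where $z_\e$ is one harmonic potential. This gives at once the size of the perturbation, the representation formula and the support of the measure. No improved $L^2$ bound for the perturbation is needed, and the measure is non-negative by definition. For a surfacic ball it only remains to compute one number, the energy of $z_\e$.

Several of the ideas have earlier sources. The potential $z_\e$ and its comparison with the capacities come from \cite{BDV}, where its energy density also appears, in the proof that the limit is a measure. Multiplying a capacitary potential by a smooth function is the corrector construction of Cioranescu and Murat \cite{CM}, in the line of \cite{MT}. The use of compactness to neglect the $L^2$ norm of such a potential, and of energy products to express a perturbation, is familiar from the spectral works \cite{Co,AFHL,FNO,AO}. No result of these papers is used below. We rely only on textbook properties of Sobolev spaces and on local elliptic regularity \cite{GT}.

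Section~\ref{sec.prel} fixes the notation. Section~\ref{sec.rep} proves the main result, the general representation formula. Section~\ref{sec.ball} deduces the explicit formulas, using a classical calculation given in the appendix, and Section~\ref{sec.concl} contains closing comments.

\section{Preliminary material}\label{sec.prel}

\noindent We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $C$ for constants independent of $\e$. We fix $\eta\in C_c^\infty(\R^d)$ equal to $1$ near $K_0$ and to $0$ near $\partial\Omega\setminus\Gamma$.

\subsection{The variational problems and the fundamental solution}

Set
$$a(u,v)=\int_\Omega\gamma\nabla u\cdot\nabla v\dd y,\qquad b(u,v)=\int_\Omega\nabla u\cdot\nabla v\dd y.$$
Let $V_0$ and $V_\e$ be the spaces of $H^1(\Omega)$ functions whose trace vanishes on the Dirichlet boundary of the background and of the perturbed problem, respectively. Thus $V_\e\subset V_0$ in case (D), and $V_0\subset V_\e$ in case (N). The potential $u_\e\in V_\e$ satisfies $a(u_\e,v)=\int_\Omega fv$ for all $v\in V_\e$, and likewise for $u_0\in V_0$.

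Both spaces are stable under $v\mapsto|v|$ and under multiplication by $C^1(\overline\Omega)$ functions. Their elements vanish on the fixed open set $\Gamma_D\setminus K_0$, so that
\begin{equation}\label{eq.poinc}
\|v\|_{H^1(\Omega)}\le C\|\nabla v\|,\qquad v\in V_0\cup V_\e.
\end{equation}
(Remark~\ref{rem.empty} covers the degenerate situation $K_0=\Gamma_D$, which requires $\Sigma=\emptyset$.)

For $x\in\Omega$, let $N_x=N(x,\cdot)$ solve $-\dv(\gamma\nabla N_x)=\delta_x$ with the boundary conditions of \eqref{eq.bg}. It is of class $H^1$ away from $x$, and $N$ is symmetric. By local elliptic regularity, $u_0$ is smooth on $\overline\Omega\setminus\Sigma$, $u_\e$ is smooth on $\overline\Omega\setminus(\Sigma\cup\partial\omega_\e)$, and $N$ is smooth on $(\overline\Omega\setminus\Sigma)^2$ off the diagonal.

\subsection{The two capacities}

In case (D), the size of a patch $\omega$ is measured by
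\begin{equation}\label{eq.cap}
\capa(\omega)=\inf\big\{\|v\|^2_{H^1(\R^d)}:\ v\ge1\text{ a.e. on an open neighborhood of }\omega\big\}.
\end{equation}
In case (N), it is measured by the Neumann capacity of \cite{BDV}, namely $e(\omega)=\max_\kappa\|\xi_\kappa\|^2_{H^1(\R^d\setminus\overline\omega)}$. Here $\kappa$ equals $1$ or $-1$ on each component of $\omega$, and $\xi_\kappa$ solves $-\Delta\xi+\xi=0$ in $\R^d\setminus\overline\omega$ with $\partial\xi/\partial n=\kappa$ on $\omega$. Let $v^-$ and $v^+$ denote the restrictions of $v$ to $\Omega$ and to its exterior. The weak formulation says that $\xi_\kappa$ is the Riesz representative of $v\mapsto\int_\omega\kappa(v^--v^+)\dd s$. Hence
\begin{equation}\label{eq.e}
e(\omega)^{1/2}=\max_\kappa\,\sup\Big\{\int_\omega\kappa\,(v^--v^+)\dd s:\ \|v\|_{H^1(\R^d\setminus\overline\omega)}\le1\Big\}.
\end{equation}

To treat the two cases together, we extend $n$ smoothly to $\overline\Omega$ and put
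$$\begin{array}{llll}
c_\e=\capa(\omega_\e),\quad&Bv=v,&\sigma=-1\quad&\text{in case (D)},\\[2pt]
c_\e=e(\omega_\e),&Bv=n\cdot\nabla v,\quad&\sigma=+1&\text{in case (N)}.
\end{array}$$

\section{Changing the type of boundary condition on a small set}\label{sec.rep}

\noindent For $g\in C^2(\overline\Omega)$, let $R_\e g$ be the field with value $g$, respectively normal derivative $g$, on the patch:
\begin{equation}\label{eq.R}
\begin{array}{lll}
\text{(D)}\quad&R_\e g\in V_0,\quad R_\e g=g\text{ on }\omega_\e,\quad&a(R_\e g,v)=0\quad\text{for all }v\in V_\e;\\[4pt]
\text{(N)}&R_\e g\in V_\e,&a(R_\e g,v)=\int_{\omega_\e}\gamma gv\dd s\quad\text{for all }v\in V_\e.
\end{array}
\end{equation}
It exists and is unique by the Lax--Milgram theorem. It depends only on $g|_{\omega_\e}$, so we also use the notation when $g$ is only smooth near $\overline{\omega_\e}$.

Let $z_\e$ be the solution of \eqref{eq.R} with both $g$ and $\gamma$ replaced by $1$, and let
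$$E_\e=\|\nabla z_\e\|^2.$$
Note that $z_\e$ depends neither on $\gamma$ nor on $f$, and that $E_\e>0$ because $\omega_\e$ is open and non-empty.

\subsection{Preliminary estimates}

The first lemma converts $E_\e$ into the capacities. Its proof is a shortened version of those of \cite[Lemmas 3.1 and 4.1]{BDV}.

\begin{lemma}\label{lem.cap}
One has $C^{-1}c_\e\le E_\e\le Cc_\e$.
\end{lemma}

\begin{proof}
\textit{Case (D).} The function $z_\e$ minimizes $\|\nabla v\|$ among the $v\in V_0$ equal to $1$ on $\omega_\e$. If $v$ is admissible in \eqref{eq.cap}, then $\eta\min(v,1)$ is a competitor, so $E_\e\le Cc_\e$.

Conversely, $z_\e$ is harmonic with trace $1$ on the open set $\omega_\e$, hence continuous up to $\omega_\e$. Extend it to $\R^d$ by reflection across $\partial\Omega$ and a cut-off. Twice this extension exceeds $1$ on a neighborhood of $\omega_\e$, so $c_\e\le C\|z_\e\|^2_{H^1(\Omega)}\le CE_\e$.

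\textit{Case (N).} For $v\in V_\e$, the trace of $\eta|v|$ vanishes outside $\overline{\omega_\e}$. Its extension by zero therefore belongs to $H^1(\R^d\setminus\overline{\omega_\e})$, and \eqref{eq.e} gives
\begin{equation}\label{eq.trace}
\int_{\omega_\e}|v|\dd s\le Cc_\e^{1/2}\|v\|_{H^1(\Omega)}.
\end{equation}
Since $E_\e=\int_{\omega_\e}z_\e\dd s$, the choice $v=z_\e$ yields $E_\e\le Cc_\e$.

Conversely, let $v$ be admissible in \eqref{eq.e}, and let $P$ be a fixed $H^1$ extension operator from the exterior of $\Omega$. The function $w=|v^--Pv^+|$ on $\Omega$ has zero trace outside $\overline{\omega_\e}$, so it lies in $V_\e$. Thus
$$\int_{\omega_\e}\kappa(v^--v^+)\dd s\le\int_{\omega_\e}w\dd s=b(z_\e,w)\le CE_\e^{1/2},$$
which gives $c_\e\le CE_\e$.
\end{proof}

For the rest of this section we assume that $c_\e\to0$, so that $E_\e\to0$.

\begin{lemma}\label{lem.weak}
The functions $\hat z_\e=E_\e^{-1/2}z_\e$ converge weakly to $0$ in $H^1(\Omega)$.
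\end{lemma}

\begin{proof}
They are bounded in $H^1(\Omega)$ by \eqref{eq.poinc}.

\textit{Case (D).} Truncation and minimality give $0\le z_\e\le1$, and $z_\e\to0$ in $L^2(\Omega)$. For bounded $v\in V_0$ we have $v-z_\e v\in V_\e$. Hence, by dominated convergence,
$$|b(\hat z_\e,v)|=|b(\hat z_\e,z_\e v)|\le E_\e^{1/2}\|v\|_{L^\infty(\Omega)}+\|z_\e\nabla v\|\longrightarrow0.$$
Bounded functions are dense in $V_0$, and the claim follows.

\textit{Case (N).} We have $\int_{\Gamma_D}|\hat z_\e|\dd s=b(z_\e,|\hat z_\e|)\le E_\e^{1/2}\to0$. Every weak cluster point $z$ therefore lies in $V_0$. Then $b(\hat z_\e,z)=0$ for all $\e$, so $b(z,z)=0$ and $z=0$.
\end{proof}

The embedding $H^1(\Omega)\to L^2(\Omega)$ is compact, and so is its adjoint $L^2(\Omega)\to H^1(\Omega)'$. Consequently,
\begin{equation}\label{eq.tau}
\tau_\e:=\|\hat z_\e\|+\|\nabla\hat z_\e\|_{(H^1(\Omega)^d)'}\longrightarrow0.
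\end{equation}
The next lemma is the main step.

\begin{lemma}\label{lem.key}
For all $g\in C^2(\overline\Omega)$,
$$\|\nabla R_\e g-g\nabla z_\e\|\le C\tau_\e E_\e^{1/2}\|g\|_{C^2(\overline\Omega)}.$$
\end{lemma}

\begin{proof}
The function $w=R_\e g-gz_\e$ belongs to $V_\e$. Moreover $a(R_\e g,w)=b(z_\e,\gamma gw)$: both sides vanish in case (D), and both equal $\int_{\omega_\e}\gamma gw\dd s$ in case (N). When we subtract $a(gz_\e,w)$, the terms containing $\nabla z_\e\cdot\nabla w$ cancel, leaving
\begin{equation}\label{eq.key}
a(w,w)=\int_\Omega\nabla z_\e\cdot w\nabla(\gamma g)\dd y-\int_\Omega z_\e\,\gamma\nabla g\cdot\nabla w\dd y.
\end{equation}
By the definition of $\tau_\e$, the right-hand side is at most $C\tau_\e E_\e^{1/2}\|g\|_{C^2}\|w\|_{H^1(\Omega)}$. By \eqref{eq.poinc}, $\|\nabla w\|$ satisfies the asserted bound. So does $\|z_\e\nabla g\|$, and $\nabla R_\e g-g\nabla z_\e=\nabla w+z_\e\nabla g$.
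\end{proof}

\subsection{The representation formula}

\begin{theorem}\label{th.rep}
Let $d\ge2$, and let $\omega_\e$ be a sequence of non-empty open Lipschitz subsets of $\partial\Omega$ satisfying \eqref{eq.far}. Assume that $\capa(\omega_\e)\to0$ in case (D), and that $e(\omega_\e)\to0$ in case (N). There are a subsequence and a non-zero, non-negative Radon measure $\mu$ on $\partial\Omega$, both independent of $\gamma$ and $f$, such that for $x\in\Omega$
\begin{align*}
\text{\rm(D)}\qquad u_\e(x)&=u_0(x)-\capa(\omega_\e)\int_{\partial\Omega}\gamma(y)u_0(y)N(x,y)\dd\mu(y)+o(\capa(\omega_\e)),\\
\text{\rm(N)}\qquad u_\e(x)&=u_0(x)+e(\omega_\e)\int_{\partial\Omega}\gamma(y)\frac{\partial u_0}{\partial n}(y)\frac{\partial N}{\partial n_y}(x,y)\dd\mu(y)+o(e(\omega_\e)).
\end{align*}
The total mass of $\mu$ is $\lim E_\e/c_\e$. If a compact set $K\subset\partial\Omega$ contains $\omega_\e$ for all small $\e$, then $\mu$ is supported in $K$, and the expansions hold uniformly on compact subsets of $\overline\Omega\setminus(\Sigma\cup K)$. In particular, they are uniform on compact subsets of $\Omega$.
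\end{theorem}

\begin{proof}
\textit{Step 1. The measure.} By Lemma~\ref{lem.cap}, the masses $E_\e/c_\e$ of the non-negative measures
$$\mu_\e=c_\e^{-1}|\nabla z_\e|^2\dd y$$
on $\overline\Omega$ lie in $[C^{-1},C]$. A subsequence thus converges weakly-$*$ to a measure $\mu\ge0$ of mass $\lim E_\e/c_\e>0$. Neither $\gamma$ nor $f$ enters this construction. If a smooth function $g$ vanishes on $K$, then $R_\e g=0$ for small $\e$, and Lemma~\ref{lem.key} gives $\int g^2\dd\mu=0$. Hence $\mu$ is supported in $K$, and in particular on $\partial\Omega$.

\medskip\noindent\textit{Step 2. An exact formula for $r_\e=u_\e-u_0$.} First,
\begin{equation}\label{eq.r}
r_\e=-R_\e Bu_0.
\end{equation}
This is immediate in case (D). In case (N) it follows from the identity $a(u_0,v)=\int_\Omega fv+\int_{\omega_\e}\gamma(Bu_0)v\dd s$ for $v\in V_\e$. To check the latter, apply Green's formula to $\eta v$ and the weak form of \eqref{eq.bg} to $(1-\eta)v\in V_0$.

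Fix $x\in\Omega$ and $\theta\in C_c^\infty(\Omega)$ equal to $1$ near $x$. Then $p_0=(1-\theta)N_x$ is the background potential for the source
$$h=\delta_x+\dv(\gamma\nabla(\theta N_x))\in C_c^\infty(\Omega).$$
Since $\dv(\gamma\nabla r_\e)=0$ in $\Omega$, we have $\int_\Omega hr_\e=r_\e(x)$. Let $p_\e$ be the perturbed potential for the source $h$. The function $r_\e$ belongs to the larger of $V_0,V_\e$ and is $a$-orthogonal to the smaller. Therefore
$$r_\e(x)=\begin{cases}a(p_0,r_\e)=-a(p_\e-p_0,r_\e)&\text{in case (D)},\\ a(p_\e,r_\e)=a(p_\e-p_0,r_\e)&\text{in case (N)}.\end{cases}$$
Applying \eqref{eq.r} to both sources $f$ and $h$, we obtain
\begin{equation}\label{eq.recip}
r_\e(x)=\sigma\,a(R_\e Bu_0,\,R_\e BN_x).
\end{equation}

\medskip\noindent\textit{Step 3. The limit.} Replacing $K$ by $K\cap K_0$, we may assume $K\subset K_0$. Let $X\subset\overline\Omega\setminus(\Sigma\cup K)$ be compact. Choose a smooth $\psi$ equal to $1$ near $K$ and to $0$ near $X\cup\Sigma$, and put $g=\psi Bu_0$ and $g_x=\psi BN_x$. The map $x\mapsto g_x$ is continuous from a neighborhood of $X$ in $\overline\Omega$ into $C^2(\overline\Omega)$. For small $\e$, formula \eqref{eq.recip} reads $r_\e(x)=\sigma a(R_\e g,R_\e g_x)$, and this extends to $x\in X\cap\partial\Omega$ by continuity. Lemma~\ref{lem.key}, applied to both factors, gives
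$$\frac{r_\e(x)}{c_\e}=\sigma\int_{\overline\Omega}\gamma gg_x\dd\mu_\e+O(\tau_\e),\qquad\text{uniformly for }x\in X.$$
The integral converges to $\int\gamma gg_x\dd\mu$. The convergence is uniform because $\{\gamma gg_x\}_{x\in X}$ is compact in $C(\overline\Omega)$. As $\psi=1$ on the support of $\mu$, the theorem is proved.
\end{proof}

\begin{remark}
Theorem~\ref{th.rep} contains Theorems 3.1 and 4.1 of \cite{BDV}, together with the propositions and corollaries that follow them. The cut-off function in those theorems equals $1$ on the support of $\mu$ and may be omitted.
\end{remark}

\begin{remark}\label{rem.empty}
If $K_0=\Gamma_D$ in case (N), then \eqref{eq.poinc} still holds once $c_\e$ is small. Indeed, insert \eqref{eq.trace}, whose proof does not use \eqref{eq.poinc}, into the inequality $\|v\|_{H^1(\Omega)}\le C(\|\nabla v\|+\int_{\Gamma_D}|v|\dd s)$, and absorb the last term.
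\end{remark}

\section{Explicit asymptotic formulas for the case of a surfacic ball}\label{sec.ball}

\noindent Let $d=2$ or $3$ and suppose $0\in\Gamma$. Write $x=(x',x_d)$, $H=\{x_d<0\}$ and $\D_\e=\{(x',0):|x'|<\e\}$. Let $T$ be a smooth diffeomorphism between neighborhoods of $0$ that locally maps $H$ onto $\Omega$, with $T(0)=0$ and $\nabla T(0)=\mathrm{Id}$. We take $\omega_\e=T(\D_\e)$, and $K_0$ is a small closed neighborhood of $0$ in $\Gamma$.

\begin{theorem}\label{th.ball}
For every $x\in\overline\Omega\setminus(\Sigma\cup\{0\})$, as $\e\to0$,
$$u_\e(x)=u_0(x)+\sigma\,\ell_\e\,\gamma(0)\,Bu_0(0)\,BN_x(0)+o(\ell_\e),$$
where $\ell_\e$ is given by
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc}
&d=2&d=3\\\hline
\text{\rm(D)}&\pi/|\log\e|&4\e\\
\text{\rm(N)}&\pi\e^2/2&4\e^3/3
\end{array}$$
\end{theorem}

\begin{proof}
\textit{Step 1. A model problem.} For a small fixed $\rho$ and $\e<\rho$, consider the half-spheroid
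$$Q=\Big\{x\in H:\ \frac{|x'|^2}{\rho^2+\e^2}+\frac{x_d^2}{\rho^2}<1\Big\}.$$
It contains $H\cap\{|x|<\rho\}$ and lies in $\{|x|<2\rho\}$. Define $Z$ in the same way as $z_\e$, with $(Q,\D_\e)$ in place of $(\Omega,\omega_\e)$. The curved part of $\partial Q$ carries the homogeneous Dirichlet condition. The flat part outside $\D_\e$ carries the homogeneous Neumann condition in case (D), and the homogeneous Dirichlet condition in case (N). The function $Z$ is elementary, and Lemma~\ref{lem.model} in the appendix shows that
$$E_\e^\flat:=\int_Q|\nabla Z|^2\dd x\sim\ell_\e\qquad\text{as }\e\to0,\text{ for each fixed }\rho.$$

\medskip\noindent\textit{Step 2. We show that $E_\e\sim\ell_\e$.} Let $m_\e$ be the minimum of $\|\nabla v\|^2$ over
$$\{v\in V_0:\ v=1\text{ on }\omega_\e\}\ \text{ in case (D)},\qquad\Big\{v\in V_\e:\ \int_{\omega_\e}|v|\dd s=1\Big\}\ \text{ in case (N)}.$$
In case (D), $m_\e=E_\e$. In case (N), $m_\e=1/E_\e$, because $\int_{\omega_\e}|v|\dd s=b(z_\e,|v|)\le E_\e^{1/2}\|\nabla v\|$, with equality for $v=z_\e$. In both cases a multiple of $z_\e$ is a minimizer. The corresponding minimum $m_\e^\flat$ on $Q$ is related to $E^\flat_\e$ in the same way.

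On $\{|x|<2\rho\}$, the map $T$ changes Dirichlet integrals and surface measure by factors $1+O(\rho)$. Extend the model minimizer by zero across the curved boundary, transport it by $T$, and renormalize it in case (N). This gives
\begin{equation}\label{eq.up}
m_\e\le(1+C\rho)\,m_\e^\flat,
\end{equation}
with $C$ independent of $\rho$. It follows that $E_\e\to0$ in case (D). The same is true in case (N), since the trace inequality gives $E_\e=\int_{\omega_\e}z_\e\dd s\le C|\omega_\e|^{1/2}E_\e^{1/2}$. By Lemma~\ref{lem.cap}, $c_\e\to0$, and all of Section~\ref{sec.rep} applies.

Now fix a smooth $\theta$ supported in $T(\{|x|<\rho\})$, with $0\le\theta\le1$ and $\theta=1$ near $0$. By \eqref{eq.tau},
$$\|\nabla(\theta z_\e)\|\le\big(1+\tau_\e\|\nabla\theta\|_{L^\infty}\big)\|\nabla z_\e\|=(1+o(1))\|\nabla z_\e\|.$$
For small $\e$, multiplication by $\theta$ does not change the trace on $\omega_\e$. A multiple of $(\theta z_\e)\circ T$ is thus a competitor in the model problem, and
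\begin{equation}\label{eq.low}
m_\e^\flat\le(1+C\rho)(1+o(1))\,m_\e.
\end{equation}
Letting first $\e\to0$ and then $\rho\to0$ in \eqref{eq.up} and \eqref{eq.low}, we find $E_\e\sim\ell_\e$.

\medskip\noindent\textit{Step 3. Conclusion.} Apply Theorem~\ref{th.rep} to any sequence $\e\to0$. The measure $\mu$ is supported at $0$ and has mass $\lim E_\e/c_\e>0$. Along a subsequence, therefore,
$$\frac{u_\e(x)-u_0(x)}{E_\e}\longrightarrow\sigma\gamma(0)\,Bu_0(0)\,BN_x(0).$$
The limit does not depend on the sequence, so the whole family converges. Step 2 completes the proof.
\end{proof}

\begin{remark}
Theorem~\ref{th.ball} agrees with \cite[Theorems 5.1, 5.2 and 6.1]{BDV}, except in case (N) with $d=3$. There the June 2021 arXiv version has the constant $1/3$ instead of $4/3$. The discrepancy comes from \cite[Proposition C.1(iv)]{BDV}, which states that the hypersingular potential of $\phi(y)=-\pi^{-1}\sqrt{1-|y|^2}$ equals $1$ on $\D_1$. Its value at the center is in fact
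$$\frac1{4\pi}\,\mathrm{f.p.}\int_{\D_1}\frac{\phi(y)}{|y|^3}\dd s(y)=-\frac1{2\pi}\,\mathrm{f.p.}\int_0^1\frac{\sqrt{1-r^2}}{r^2}\dd r=\frac14,$$
as the primitive $-\sqrt{1-r^2}/r-\arcsin r$ shows. With $\phi$ replaced by $4\phi$, the calculation of \cite{BDV} also gives $4/3$.
\end{remark}

\section{Conclusion and future directions}\label{sec.concl}

\noindent Both representation formulas follow from the exact identity \eqref{eq.recip} and the approximation $\nabla R_\e g\approx g\nabla z_\e$. The explicit formulas require in addition only the energy of $z_\e$. Two questions are not addressed here.
\begin{itemize}
\item The compactness argument gives no rate for $\tau_\e$, and the theorems need none. A quantitative expansion would require rates both for $\tau_\e$ and for the convergence of $\mu_\e$.
\item The cancellation in \eqref{eq.key} uses the fact that the coefficient of $a$ is a scalar multiple of that of $b$. For linear elasticity one would need a potential for each coordinate direction, and one expects a matrix-valued limiting measure.
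\end{itemize}

\appendix
\section{The potentials of a half-spheroid}

\noindent Separation of variables for a disk in spheroidal coordinates is classical; see \cite[Chapter V]{La}. We include the calculation so that the four constants can be checked directly.

\begin{lemma}\label{lem.model}
For fixed $\rho$, the model energy of Section~\ref{sec.ball} satisfies $E_\e^\flat\sim\ell_\e$ as $\e\to0$.
\end{lemma}

\begin{proof}
Introduce coordinates $q\ge0$ and $0\le t\le1$ on $\overline H$ by
$$|x'|=\e\sqrt{(1+q^2)(1-t^2)},\qquad x_d=-\e qt.$$
The curved part of $\partial Q$ is $\{q=L\}$, where $L=\rho/\e$, and the flat part outside the disk is $\{t=0\}$. On $\D_\e$ we have $q=0$, $t=\sqrt{1-|x'|^2/\e^2}$ and $\partial_n=-(\e t)^{-1}\partial_q$. On functions of $(q,t)$,
$$\e^2(q^2+t^2)\Delta=(1+q^2)\partial_q^2+(d-1)q\,\partial_q+(1-t^2)\partial_t^2-(d-1)t\,\partial_t.$$
Substitution shows that $tq$, $\Phi(q)$ and $t\Psi(q)$ are harmonic, where
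$$\begin{array}{lll}
\Phi(q)=\operatorname{arsinh}q,\quad&\Psi(q)=\sqrt{1+q^2}&\text{if }d=2,\\[2pt]
\Phi(q)=\arctan q,&\Psi(q)=1+q\arctan q\quad&\text{if }d=3.
\end{array}$$
Since $\Phi(0)=\Psi'(0)=0$, all the boundary conditions are satisfied by
$$Z=1-\frac{\Phi(q)}{\Phi(L)}\ \text{ in case (D)},\qquad Z=\e t\Big(\frac{L\Psi(q)}{\Psi(L)}-q\Big)\ \text{ in case (N)}.$$

These are the variational solutions. Indeed, they are smooth on $\overline Q$ away from the rim $\partial\D_\e$, and for fixed $\e$,
$$|\nabla Z|=O\big((q^2+t^2)^{-1/2}\big)=O\big(\dist(x,\partial\D_\e)^{-1/2}\big).$$
Thus $Z\in H^1(Q)$, and the integral of $|\nabla Z|$ over the boundary of a thin tube around the rim tends to $0$ with the radius. Green's formula therefore holds against test functions in $C^1(\overline Q)$. It extends to $H^1(Q)$, because $\partial_nZ\in L^{4/3}(\partial Q)$ and the trace maps $H^1(Q)$ continuously into $L^4(\partial Q)$.

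In particular $E_\e^\flat=\int_{\D_\e}Z\,\partial_nZ\dd s$. As $\Phi'(0)=\Psi(0)=1$, this gives
$$E_\e^\flat=\frac{\e^{d-2}}{\Phi(L)}\int_{\D_1}\frac{\dd s(y)}{\sqrt{1-|y|^2}}\ \text{ in case (D)},\qquad E_\e^\flat=\frac{\e^dL}{\Psi(L)}\int_{\D_1}\sqrt{1-|y|^2}\dd s(y)\ \text{ in case (N)}.$$
For $d=2$, the integrals equal $\pi$ and $\pi/2$, while $\Phi(L)\sim|\log\e|$ and $L/\Psi(L)\to1$. For $d=3$, they equal $2\pi$ and $2\pi/3$, while $\Phi(L)\to\pi/2$ and $L/\Psi(L)\to2/\pi$. This yields the four values of $\ell_\e$.
\end{proof}

\end{document}
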